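\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{define}[thm]{DEFINITION}
\newtheorem{proposition}[thm]{PROPOSITION}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\title{\bf The structure of Hamiltonians admitting strictly local Gibbs samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lindblad equations that keep the Gibbs state of a non-commuting lattice Hamiltonian exactly stationary have been built from jump operators with infinite tails. We determine when the tails can be avoided, for translation invariant systems in any dimension. Irreducible generators of one fixed range exist at arbitrarily low temperatures if and only if the Hamiltonian spreads no operator beyond a fixed distance. Equivalently, its Gibbs states are quantum Markov networks, and on a chain it is a sum of commuting local terms. Neither detailed balance nor frustration freeness is assumed. For frustration free generators, and for generators with detailed balance whose jumps come with their adjoints, one temperature is enough to force the same conclusion. For almost every Hamiltonian a given range can work at only finitely many temperatures, even if ancillas and discrete time are allowed.
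\\[2ex]
Keywords: open system, Lindblad generator, Gibbs state, locality, quantum Markov network
\end{abstract}

\section{Introduction}\label{intro}

Every classical spin system with finite range interaction has a stochastic dynamics of finite range that leaves its Gibbs measure invariant. Each spin looks at a fixed neighbourhood, and only the rates change with the temperature. The same is true for quantum Hamiltonians with commuting terms. For general quantum Hamiltonians the known exact constructions are only quasi-local. Is this a shortcoming of the constructions, or is it forced?

The difficulty is that stationarity is a single global equation. The local terms of a generator need not preserve the Gibbs state one by one. They may cancel each other, they may include a coherent part unrelated to the Hamiltonian, and they may drive currents.

We show that none of this helps. Suppose that a translation invariant Hamiltonian has irreducible generators of one fixed range at arbitrarily low temperatures. Then under its own unitary evolution every local observable stays in a bounded region forever. The converse holds too. No symmetry, integrability or genericity of the Hamiltonian is assumed.

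The proof compares two rates of decay. A generator of fixed range has finitely many parameters, so its transition rates can become small only at a bounded exponential rate in the inverse temperature $\beta$. Stationarity, on the other hand, suppresses a transition that raises the energy by $\nu$ by a factor $e^{-\beta\nu}$. Large upward transitions must therefore be absent altogether. Real algebraic geometry makes this precise, and it also allows us to vary the temperatures of rationally independent frequencies separately. Only finitely many frequencies survive.

Two further theorems treat a single temperature and a bounded interval of temperatures. The case they leave open is described in Section \ref{conclusion}.

\section{The setting of Gibbs samplers in physics}\label{setting}

The weak coupling limit of Davies \cite{D74} gives a Lindblad generator whose jump operators are components of local observables with a sharp Bohr frequency. For commuting Hamiltonians these components are local. This is the basis of the theory of Kastoryano and Brand\~ao \cite{KB16}. For non-commuting Hamiltonians, Chen, Kastoryano and Gily\'en \cite{CKG23} obtained exact detailed balance with quasi-local operators, concentrated within a radius of order $\beta$. Further constructions are due to Ding, Li and Lin \cite{DLL25}.

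The closest work on strict locality is that of Johnson, Ticozzi and Viola \cite{JTV16}. They characterize the faithful states of a given finite system that can be stabilized by frustration free generators with prescribed neighbourhoods. They find non-commuting Gibbs states that can be stabilized, but with neighbourhoods growing with the system, and they leave scalability as an open question. We answer it for translation invariant irreducible generators. In their frustration free setting the answer follows quickly from their results, and we include it for completeness. The main work is to do without that assumption.

Other obstructions concern dissipation that acts only on a boundary subsystem. See Carlen, Huse and Lebowitz \cite{CHL24}, the numerical bounds of Tupkary et al.\ \cite{TDKP23}, and the recent paper \cite{X26}. Here dissipation acts everywhere and the coherent part is free, so these obstructions do not apply. Firanko, Goldstein and Arad \cite{FGA22} study local generators with detailed balance through their matrix of coefficients, an object that we also use.

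The states that appear in our answer are the quantum Markov networks. Brown and Poulin \cite{BP12} describe them by splittings of the Hamiltonian into commuting parts, using the structure theorem of Hayden, Jozsa, Petz and Winter \cite{HJPW04}. From Baumgartner and Narnhofer \cite{BN12} we use that the range of a stationary state is an enclosure, a subspace that no state can leave. The use of real algebraic geometry to control a singular limit in a Markovian problem is familiar from the work of Bewley and Kohlberg on stochastic games \cite{BK76}.

\section{Setup and results}\label{setup}

Each site of $\Z^D$ carries the space $\C^d$. Let $\A$ be the algebra of operators with finite support, and write $A_x$ for the translate of $A$ by $x$. Distances are measured in the maximum norm. Fix $h=h^\dag\in\A$, and put
\[
H=\sum_x h_x,\qquad \delta(A)=[H,A]\in\A\quad (A\in\A).
\]
Fix also any infinite set $\NN$ of side lengths, all larger than the diameter of the support of $h$. A \emph{torus} is $(\Z/N\Z)^D$ with $N\in\NN$. On it we have the Hamiltonian $H_N$, its spectral projectors $P_E$, and the Gibbs state $\rho_\beta\propto e^{-\beta H_N}$. A given identity between local operators, formed with products and with commutators with sums of translates, holds in $\A$ if and only if it holds on all large tori.

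The \textbf{frequencies} of an operator $X$ on a torus are the numbers $E'-E$ with $P_{E'}XP_E\neq0$. Each frequency of $XY$ or $[X,Y]$ is the sum of a frequency of $X$ and a frequency of $Y$. The frequencies of $X^\dag$ are the negatives of those of $X$.

\begin{define}\textbf{Non-propagating Hamiltonians:}
$H$ is \textbf{non-propagating} if there is an $r$ such that, for every operator $A$ at the origin and every $k\ge0$, the operator $\delta^k(A)$ is supported within distance $r$ of the origin.
\end{define}

This says that $e^{itH}Ae^{-itH}$ stays within distance $r$ for all times $t$.

A \textbf{generator of range $R$} is given by $K=K^\dag$ and finitely many jump operators $J_a$, all supported in $[-R,R]^D$. As usual we take the $J_a$ traceless, which is no restriction. On a torus with $N>2R$ it acts as
\begin{equation}\label{lind}
\LL(X)=\sum_{x,a}J_{a,x}XJ_{a,x}^\dag-GX-XG^\dag,\qquad
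G=\sum_x\Big(iK+\tfrac12\sum_aJ_a^\dag J_a\Big)_x .
\end{equation}

\begin{define}\textbf{Samplers:}\label{defsampler}
Such a generator is a \textbf{sampler} for $\beta$ if $\LL(\rho_\beta)=0$ on every torus with $N>2R$. It is called
\begin{enumerate}
\item \textbf{irreducible} if the smallest unital subalgebra of $\A$ that contains all $J_{a,x}$ and is invariant under $A\mapsto[G,A]$ is $\A$ itself;
\item \textbf{frustration free} if the term belonging to each $x$ in (\ref{lind}) annihilates $\rho_\beta$;
\item \textbf{reversible} if the span of the $J_{a,x}$ is closed under adjoints and KMS detailed balance holds:
\[
\LL(X)=\rho_\beta^{1/2}\,\LL^*\big(\rho_\beta^{-1/2}X\rho_\beta^{-1/2}\big)\,\rho_\beta^{1/2},
\]
where $\LL^*$ is the generator in the Heisenberg picture.
\end{enumerate}
The last two conditions are required on all these tori.
\end{define}

Irreducibility is a local form of the usual condition that the jumps and $G$ have no common invariant subspace. It holds, for instance, if the traceless single site operators lie in the span of the jumps. It makes the stationary state unique on all large tori. The operators $K$ and $J_a$ may depend on $\beta$ in any way whatever.

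\begin{thm}\textbf{Characterization of strictly local thermalization:}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item $H$ is non-propagating.
\item The Gibbs states are Markov networks. That is, there is an $r$ such that for one, and then every, $\beta\ne0$, the conditional mutual information $I(U:W|V)$ of $\rho_\beta$ vanishes for all partitions $U,V,W$ of all large tori with $\operatorname{dist}(U,W)>r$.
\item There is an $R$ such that every real $\beta$ has an irreducible, reversible and frustration free sampler of range $R$.
\item There are an $R$ and a sequence $\beta_n\to\infty$ such that every $\beta_n$ has an irreducible sampler of range $R$.
\item Some $\beta\neq0$ has an irreducible sampler that is reversible or frustration free.
\end{enumerate}
\end{thm}

The proof is in Subsection \ref{equivalences}. For $D=1$ these statements hold if and only if, for large $N$, $H_N$ is a sum of commuting terms whose range is bounded independently of $N$. Indeed, blocks of length between $r$ and $2r$ form a graph without triangles, and on such graphs faithful Markov networks are exactly the Gibbs states of commuting Hamiltonians \cite[Theorems 3 and 4]{BP12}.

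The step from item 4 to item 1 rests on a statement about all samplers, irreducible or not. It is proved in Section \ref{details}.

\begin{thm}\textbf{Frequencies of cold samplers:}\label{cold}
For every $H$ and $R$ there are rationally independent real numbers $\gamma_1,\dots,\gamma_s$ and constants $\beta_0,m,\eps>0$ with the following property. For every sampler of range $R$ with $\beta>\beta_0$, and on every torus with $N>2R$, each frequency $\gamma$ of a jump operator or of $G$ satisfies
\begin{equation}\label{cone}
\gamma=\sum_j n_j\gamma_j\ \text{ with } n_j\in\Z,\qquad \gamma+\eps|\gamma|_*\le m,
\end{equation}
where $|\gamma|_*=\max_j|n_j|$.
\end{thm}

The step from item 5 to item 1 has a similar source, proved in Subsection \ref{single}.

\begin{thm}\textbf{Frequencies at a single temperature:}\label{one}
Let $\beta\ne0$. For a sampler that is reversible or frustration free, one finite set contains all frequencies of the jump operators and of $G$ on all large tori.
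\end{thm}

For general samplers at intermediate temperatures there is an arithmetic obstruction. Let $\rk H_N$ be the dimension over $\Q$ of the span of the differences of the eigenvalues of $H_N$.

\begin{thm}\textbf{Finitely many temperatures:}\label{rank}
\begin{enumerate}
\item If $\rk H_N$ is unbounded, then for each $R$ only finitely many $\beta$ have an irreducible sampler of range $R$.
\item Fix a torus and a finite dimensional ancilla. Let $M(\theta)$ be linear maps on the operators of the joint system, depending polynomially on $\theta\in\R^p$. Call $\beta$ attained if, for some $\theta$, the kernel of $M(\theta)$ is spanned by a single state whose marginal on the torus is $\rho_\beta$. If $\rk H_N>p$, only finitely many $\beta$ are attained. If moreover the entries of $h$ and the coefficients of $M$ are algebraic numbers, no algebraic $\beta\neq0$ is attained.
\item In any finite dimensional real space of interactions containing the nearest neighbour exchange interaction, $\rk H_N$ is unbounded for Lebesgue almost every $h$.
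\end{enumerate}
\end{thm}

Item 2 covers Lindblad generators with ancillas at every site. With $M=\Phi-\mathrm{id}$ it also covers periodic circuits $\Phi$ of local channels of fixed depth. In both cases $p$ does not depend on $N$. The proof is in Subsection \ref{arithmetic}.

\section{Details and proofs concerning low temperatures}\label{details}

In this section $R$ is fixed, and all tori have $N>2R$.

\subsection{Solving the equations on all tori at once}

Choose a basis $F_i$ of the traceless operators on $[-R,R]^D$. Let $\PP$ be the finite dimensional real Euclidean space of pairs $\theta=(K,C)$, where $K$ is as above and $C=(C_{ij})$ is a Hermitian matrix. Put
\[
\LL_\theta(X)=\sum_{x,i,j}C_{ij}F_{i,x}XF_{j,x}^\dag-G_\theta X-XG_\theta^\dag,\qquad
G_\theta=\sum_x\Big(iK+\tfrac12\sum_{i,j}C_{ij}F_j^\dag F_i\Big)_x .
\]
Both depend linearly on $\theta$. The generators of range $R$ are exactly those with $C\geq0$.

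An \emph{exponential polynomial} is a finite sum $\sum_\nu a_\nu e^{\nu\beta}$ with real $a_\nu$ and $\nu$. If its coefficients are not all zero, it has finitely many real zeros and is asymptotic to its leading term as $\beta\to\infty$. In particular these functions form an integral domain.

\begin{lem}\textbf{A finite family of solutions.}\label{family}
There are a finite set $T\subset\R$ and vectors $\theta_1(\beta),\dots,\theta_q(\beta)\in\PP$, whose coordinates are exponential polynomials, such that:
\begin{enumerate}
\item $\LL_{\theta_l(\beta)}(e^{-\beta H_N})=0$ for all $l$, $\beta$ and $N$;
\item for $\beta\notin T$, every $\theta$ with $\LL_\theta(e^{-\beta H_N})=0$ for all $N$ lies in their span.
\end{enumerate}
\end{lem}

\begin{proof}
Take real and imaginary parts of all matrix elements of
\[
\sum_Ee^{-\beta E}\LL_\theta(P_E)=0,
\]
for all $N$. This gives infinitely many linear equations for the finitely many coordinates of $\theta$, with exponential polynomials as coefficients. Choose a minor of maximal size that is not identically zero, and let $T$ be its set of real zeros.

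Consider the finitely many equations belonging to this minor. Cramer's rule gives solutions $\theta_l(\beta)$, with exponential polynomials as coordinates, that form a basis of their solution space at every $\beta\notin T$. This proves item 2. Over the field of fractions, every other equation is a linear combination of the chosen ones. So the $\theta_l$ satisfy it identically in $\beta$, which proves item 1.
\end{proof}

Write $\theta_l(\beta)=\sum_\gamma e^{\beta\gamma}\theta_{l,\gamma}$. The finitely many exponents generate a subgroup $\Gamma\subset\R$. Fix a $\Z$-basis $\gamma_1,\dots,\gamma_s$ of $\Gamma$. For $\gamma=\sum n_j\gamma_j$, $z\in(0,\infty)^s$ and $\lambda\in\R^s$ we write
\[
z^\gamma=\prod_jz_j^{n_j},\qquad \lambda(\gamma)=\sum_j\lambda_jn_j,\qquad
e^{\beta\lambda}=(e^{\beta\lambda_1},\dots,e^{\beta\lambda_s}).
\]
The vector $\omega=(\gamma_1,\dots,\gamma_s)$ has $\omega(\gamma)=\gamma$. Now define the cones
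\[
\Sc(z)=\Big\{\theta\in\operatorname{span}_\R\Big(\sum_\gamma z^\gamma\theta_{l,\gamma}\ ;\ l=1,\dots,q\Big)\ :\ C\geq0\Big\}.
\]
By Lemma \ref{family}, every sampler for a $\beta\notin T$ lies in $\Sc(e^{\beta\omega})$.

\subsection{Enclosures and independent temperatures}

Other values of $z$ give each basic frequency a temperature of its own.

\begin{proposition}\textbf{Cosets of energies are enclosures.}\label{cosets}
Let $\theta\in\Sc(z)$, and let $E_0$ be an eigenvalue of $H_N$. Then $\LL_\theta$ annihilates
\begin{equation}\label{sigma}
\sigma=\sum_{E\in E_0+\Gamma}z^{E_0-E}P_E .
\end{equation}
All frequencies of the jump operators of $\theta$ and of $G_\theta$ lie in $\Gamma$.
\end{proposition}

\begin{proof}
Item 1 of Lemma \ref{family} is an identity in $\beta$. The coefficient of each $e^{\beta\nu}$ in it vanishes:
\[
\sum_{\gamma-E=\nu}\LL_{\theta_{l,\gamma}}(P_E)=0 .
\]
For $\nu\in\Gamma-E_0$, multiply this by $z^{\nu+E_0}=z^\gamma z^{E_0-E}$, and sum over these $\nu$. The result is $\sum_\gamma z^\gamma\LL_{\theta_{l,\gamma}}(\sigma)=0$. By linearity $\LL_\theta(\sigma)=0$.

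Let $Q$ project onto the range of $\sigma$. This range is an enclosure \cite{BN12}, which for a generator can be seen as follows. The equation $Q^\perp\LL_\theta(\sigma)Q^\perp=0$ is a vanishing sum of the positive terms $Q^\perp J_{a,x}\sigma J_{a,x}^\dag Q^\perp$. Hence $Q^\perp J_{a,x}Q=0$. Then $Q^\perp\LL_\theta(\sigma)=0$ gives $Q^\perp G_\theta Q=0$. Since $E_0$ was arbitrary, the last assertion follows.
\end{proof}

\subsection{Suppression of upward transitions}

For eigenvalues $E,E'$ on one torus put
\[
w_{E'E}(\theta)=\sum_{x,i,j}C_{ij}\Tr\big(P_{E'}F_{i,x}P_EF_{j,x}^\dag\big).
\]
This is linear in $\theta$. For $C\geq0$ it is the sum of the squared Hilbert--Schmidt norms of the blocks $P_{E'}J_{a,x}P_E$.

For $\lambda\in\R^s$ and $m\geq0$, let $Z_m(\lambda)\subset\PP$ be the linear subspace defined by
\begin{equation}\label{Zm}
w_{E'E}(\theta)=0,\qquad P_{E'}G_\theta P_E=0 .
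\end{equation}
These conditions are imposed on all tori, for all pairs with $E'-E\in\Gamma$ and $\lambda(E'-E)>m$. The subspaces increase with $m$. So they are equal to one subspace $Z(\lambda)$ for all large $m$.

\begin{lem}\textbf{Decay faster than every exponential.}\label{flux}
Fix $\lambda$. For every large $m$ there is a constant $c_m$ such that
\[
\operatorname{dist}(\theta,Z(\lambda))\le c_m\,e^{-\beta m/2}\,\|\theta\|
\qquad\text{for all }\beta\ge0\text{ and }\theta\in\Sc(e^{\beta\lambda}).
\]
\end{lem}

\begin{proof}
Take one of the pairs in (\ref{Zm}), and use (\ref{sigma}) with $E_0=E$ and $z=e^{\beta\lambda}$. The weight of $P_E$ in $\sigma$ is $1$. The weight of $P_{E'}$ is $\eta=e^{-\beta\lambda(E'-E)}\le e^{-\beta m}$. Write $G=G_\theta$. Stationarity says
\[
Y:=\sum_{x,a}J_{a,x}\sigma J_{a,x}^\dag=G\sigma+\sigma G^\dag .
\]
The right side shows that
\begin{gather*}
\|P_EYP_E\|\le2\|G\|,\qquad \|P_{E'}YP_{E'}\|\le2\eta\|G\|,\\
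P_{E'}YP_E=P_{E'}GP_E+\eta\,P_{E'}G^\dag P_E .
\end{gather*}
Since $\sigma\ge P_E$, we get
\[
0\le w_{E'E}(\theta)\le\Tr(P_{E'}Y)\le2\eta\,\|G\|\Tr P_{E'} .
\]
Since $Y\geq0$, the Cauchy--Schwarz inequality gives $\|P_{E'}YP_E\|\le2\sqrt\eta\,\|G\|$. Therefore
\[
\|P_{E'}GP_E\|\le3\sqrt\eta\,\|G\| .
\]

So each of the linear expressions in (\ref{Zm}) is $O(e^{-\beta m/2}\|\theta\|)$, with a constant depending on its torus. As $\PP$ has finite dimension, finitely many of them already define $Z_m(\lambda)=Z(\lambda)$. The sum of their norms bounds the distance from $Z(\lambda)$, up to a constant.
\end{proof}

A set is \emph{semialgebraic} if it is a finite Boolean combination of polynomial inequalities, and a function is semialgebraic if its graph is. By the Tarski--Seidenberg theorem, quantifiers over real variables preserve this property \cite[Chapter 2]{BCR98}.

\begin{lem}\textbf{Semialgebraic functions along rays.}\label{tame}
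Let $\varphi(z,y)$ be a real semialgebraic function on $(0,\infty)^s\times\R^n$.
\begin{enumerate}
\item Fix $\lambda$ and $y$. If $\varphi(e^{\beta\lambda},y)=O(e^{-m\beta})$ as $\beta\to\infty$ for every $m$, then $\varphi(e^{\beta\lambda},y)=0$ for all large $\beta$.
\item There is an $\eps>0$, independent of $y$, with the following property. If $\|\lambda-\omega\|_\infty\le\eps$ and $\varphi(e^{\beta\lambda},y)=0$ for all large $\beta$, then also $\varphi(e^{\beta\omega},y)=0$ for all large $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The graph of $z\mapsto\varphi(z,y)$ is described by the signs of finitely many polynomials $f(z,t)=\sum_ka_k(z)t^k$. For each $z$, the number $t=\varphi(z,y)$ is a root of one of those $f(z,\cdot)$ that are not the zero polynomial. Otherwise all signs would be constant near $t$, and the graph would contain a vertical segment.

Along $z=e^{\beta\lambda}$ the coefficients $a_k$ are exponential polynomials. So there is a constant $b$ such that each coefficient either vanishes identically or has modulus between $e^{-b\beta}$ and $e^{b\beta}$ for large $\beta$. Compare the lowest non-vanishing term of $f$ with the others. This shows that every non-zero root has modulus at least $c\,e^{-2b\beta}$, with a fixed $c>0$. The assumed decay leaves only the root $0$.

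(2) The zero set of $\varphi$ is described by the signs of finitely many polynomials $\sum_{\gamma\in F}a_\gamma(y)z^\gamma$, where $F\subset\Gamma$ is a finite set. The numbers $\omega(\gamma)=\gamma$, $\gamma\in F$, are distinct. Choose $\eps$ so small that $\lambda(\gamma)$ orders $F$ in the same strict way whenever $\|\lambda-\omega\|_\infty\le\eps$.

For large $\beta$, the sign of such a polynomial at $z=e^{\beta\lambda}$ is the sign of $a_\gamma(y)$ for the largest $\gamma$ with $a_\gamma(y)\neq0$. It is zero if there is no such $\gamma$. These eventual signs are therefore the same for $\lambda$ and for $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cold}]
If $s=0$, Proposition \ref{cosets} already gives the assertion. Otherwise define, for real linear maps $y$ on $\PP$,
\[
\varphi(z,y)=\sup\{\,\|y\theta\|\ :\ \theta\in\Sc(z),\ \|\theta\|\le1\,\}.
\]
This function is finite and semialgebraic. Take $\eps$ from Lemma \ref{tame}.2, and consider the $2s$ vectors $\lambda=\omega\pm\eps e_j$. Let $y_\lambda$ be the orthogonal projector onto $Z(\lambda)^\perp$.

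By Lemma \ref{flux}, $\varphi(e^{\beta\lambda},y_\lambda)$ decays faster than every exponential. By Lemma \ref{tame}.1 it vanishes for large $\beta$. By Lemma \ref{tame}.2 the same is true of $\varphi(e^{\beta\omega},y_\lambda)$. Choose $\beta_0$ beyond these $2s$ thresholds and beyond $T$. Choose $m$ such that $Z(\lambda)=Z_m(\lambda)$ for all $2s$ vectors.

A sampler for $\beta>\beta_0$ lies in $\Sc(e^{\beta\omega})$, hence in each of these $Z_m(\lambda)$. Let $\gamma$ be a frequency of one of its jumps or of $G$. By Proposition \ref{cosets}, $\gamma=\sum n_j\gamma_j\in\Gamma$. By (\ref{Zm}), $\lambda(\gamma)=\gamma\pm\eps n_j\le m$ for every $j$ and both signs. This is (\ref{cone}).
\end{proof}

\section{Single temperatures and the effects of irreducibility}

\subsection{Reversible and frustration free samplers}\label{single}

On a torus we give the operators the inner product $\tau(X^\dag Y)$, where $\tau$ is the normalized trace. Then $\delta=[H_N,\cdot\,]$ is self-adjoint, and
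\[
S(X):=\rho_\beta^{1/2}X\rho_\beta^{-1/2}=e^{-\beta\delta/2}(X)
\]
is a positive operator. The right side of the condition of detailed balance has the form of $\LL$ in (\ref{lind}), with the replacements
\begin{equation}\label{dual}
J_{a,x}\to S(J_{a,x}^\dag),\qquad G\to S(G^\dag).
\end{equation}
The new jumps are again traceless.

\begin{proof}[Proof of Theorem \ref{one}]
\emph{Frustration free samplers.} Let $\mathcal C$ be the unital $*$-algebra generated by $K$ and the $J_a$. The term of $\LL$ at the origin has the faithful stationary state $\rho_\beta$. So the commutant of $\mathcal C$ is its algebra of conserved observables, and this algebra is invariant under conjugation with $\rho_\beta^{it}$ \cite[Section 2.2]{JTV16}. Hence $\delta(\mathcal C)\subset\mathcal C$ on all large tori, and so also in $\A$. The finitely many eigenvalues of $\delta$ on $\mathcal C$ include all frequencies in question.

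\emph{Reversible samplers.} On the space of operators define
\[
\mathbf C=\sum_{x,a}|J_{a,x}\rangle\langle J_{a,x}|,\qquad
\widetilde{\mathbf C}=\sum_{x,a}|J_{a,x}^\dag\rangle\langle J_{a,x}^\dag| .
\]
A generator with traceless jumps determines $\mathbf C$, and it determines $G$ up to a scalar \cite{GKS76}. So (\ref{dual}) gives
\begin{equation}\label{kms}
\mathbf C=S\widetilde{\mathbf C}S,\qquad G-S(G^\dag)\in\C\,1 .
\end{equation}
By assumption $\mathbf C$ and $\widetilde{\mathbf C}$ have the same range $\mathcal V$, the span of the jumps. Thus $S\mathcal V=\mathcal V$. Since $\beta\neq0$, the operator $\delta$ is a polynomial in $S$, and $\delta\mathcal V\subset\mathcal V$.

Choose an orthonormal Hermitian basis of the single site matrices that contains $1$, and call its tensor products strings. Let $\mathcal M$ be the span of the strings, other than $1$, whose support fits into a translate of $[-R,R]^D$. They fall into finitely many translation classes, say $u$. On large tori,
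\[
\mathcal M=\ell^2\big((\Z/N\Z)^D\big)\otimes\C^u .
\]
Let $\Delta$ be the compression of $\delta$ to $\mathcal M$. Then $\mathbf C$, $\widetilde{\mathbf C}$ and $\Delta$ are convolutions with finitely supported kernels that do not depend on $N$. Their Fourier symbols $C(k)$, $\widetilde C(k)$ and $\Delta(k)$ are Hermitian matrices of trigonometric polynomials.

Since $\mathcal V\subset\mathcal M$ is invariant under $\delta$, we have $\delta=\Delta$ on $\mathcal V$. So (\ref{kms}) becomes
\begin{equation}\label{symbol}
C(k)=e^{-\beta\Delta(k)/2}\,\widetilde C(k)\,e^{-\beta\Delta(k)/2}
\end{equation}
for $k\in(2\pi/N)\Z^D$ and all large $N\in\NN$. These points are dense, so (\ref{symbol}) holds for all real $k$.

Let $\Sigma\subset\R^2$ be the set of pairs $(\nu,t)$ for which there are $k$ and $v\in\C^u$ with
\[
\Delta(k)v=\nu v,\qquad 0<\langle v,C(k)v\rangle=t\,\langle v,\widetilde C(k)v\rangle .
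\]
Using $\cos k_\mu$ and $\sin k_\mu$ as variables shows that $\Sigma$ is semialgebraic. By (\ref{symbol}) it lies in the graph of $t=e^{-\beta\nu}$. If it were infinite, its projection to the $\nu$-axis would contain an interval, and the exponential function would satisfy a polynomial equation there. This is impossible, so $\Sigma$ is finite.

If $\nu$ is a frequency of a jump, the corresponding component of that jump is an eigenvector of $\Delta$ in $\mathcal V$. One of its Fourier components is a non-zero vector $v$ in the range of $C(k)$ with $\Delta(k)v=\nu v$. Thus $(\nu,e^{-\beta\nu})\in\Sigma$, and the jumps have only finitely many frequencies.

Finally write $X(\nu)$ for the component of $X$ with frequency $\nu\ne0$. By (\ref{kms}), $(G^\dag)(\nu)=e^{\beta\nu/2}G(\nu)$. Hence
\[
(1+e^{\beta\nu/2})\,G(\nu)=(G+G^\dag)(\nu)=\sum_{x,a}(J_{a,x}^\dag J_{a,x})(\nu).
\]
So each non-zero frequency of $G$ is a difference of two frequencies of jumps.
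\end{proof}

\subsection{The equivalences}\label{equivalences}

\begin{lem}\textbf{Finitely many frequencies exclude propagation.}\label{finite}
Suppose that for each single site operator $A$ one finite set contains its frequencies on all large tori. Then $H$ is non-propagating.
\end{lem}

\begin{proof}
Let $f$ be the monic polynomial whose simple zeros form this set. Then $f(\delta)A=0$ on all large tori, hence in $\A$. So the $\delta^k(A)$ span a finite dimensional subspace of $\A$, and they have a common finite support. Apply this to a basis of the operators at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(4 $\Rightarrow$ 1) Take an irreducible sampler with $\beta_n>\beta_0$, and use the notation of Theorem \ref{cold}. Let $\mathcal U$ be the set of those $A\in\A$ for which there is a constant $m_A$ such that, on all large tori, every frequency $\gamma$ of $A$ satisfies
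\[
\gamma\in\Gamma,\qquad \gamma+\eps|\gamma|_*\le m_A .
\]
The function $\gamma+\eps|\gamma|_*$ is subadditive, so $\mathcal U$ is a unital algebra. By Theorem \ref{cold} it contains the jumps and is invariant under $[G,\cdot\,]$. Irreducibility gives $\mathcal U=\A$.

In particular $\mathcal U$ contains both $A$ and $A^\dag$. A frequency $\gamma$ of $A$ thus satisfies
\[
\gamma+\eps|\gamma|_*\le m_A,\qquad -\gamma+\eps|\gamma|_*\le m_{A^\dag}.
\]
Adding these inequalities bounds $|\gamma|_*$, which leaves finitely many elements of $\Gamma$. Lemma \ref{finite} applies.

(5 $\Rightarrow$ 1) The local operators whose frequencies on all large tori lie in some finite set form a unital algebra. By Theorem \ref{one} it contains the jumps and is invariant under $[G,\cdot\,]$. So it is $\A$, and Lemma \ref{finite} applies again.

(1 $\Rightarrow$ 3) This is the construction of Davies. Let $A^a$ be a Hermitian basis of the traceless operators at the origin. The $\delta^k(A^a)$ span a finite dimensional space of traceless local operators, on which $\delta$ is self-adjoint. So there are finite decompositions into local operators,
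\[
A^a=\sum_\nu A^a(\nu),\qquad \delta\big(A^a(\nu)\big)=\nu A^a(\nu),\qquad A^a(\nu)^\dag=A^a(-\nu).
\]
Choose $R$ so large that these operators, and all terms $h_x$ meeting their supports, fit into $[-R,R]^D$. The relations then hold on every torus with $N>2R$. Put
\[
K=0,\qquad J_{a,\nu}=e^{-\beta\nu/4}A^a(\nu).
\]
Then $S(J_{a,\nu}^\dag)=J_{a,-\nu}$, and $\sum J_{a,\nu}^\dag J_{a,\nu}$ commutes with $H_N$. By (\ref{dual}) each local term satisfies detailed balance, and therefore annihilates $\rho_\beta$. The span of the jumps is closed under adjoints and contains the $A^a$. So the sampler is reversible and irreducible.

(3 $\Rightarrow$ 4 and 3 $\Rightarrow$ 5) are immediate.

(1 $\Leftrightarrow$ 2) We use the following result of \cite{HJPW04}, in the form given in \cite[Section II.A]{BP12}. A faithful state on $UVW$ has $I(U:W|V)=0$ if and only if its logarithm is the sum of two commuting Hermitian operators, supported on $UV$ and on $VW$. For $\rho_\beta$ with $\beta\neq0$ this means a splitting $H_N=H_{UV}+H_{VW}$ into commuting parts, a condition independent of $\beta$.

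Assume item 1. On a large torus, let $\mathcal C$ be the $*$-algebra generated by all time evolutes of the operators on $U$. It is supported on $UV$ and invariant under $\delta$. Derivations of finite dimensional $*$-algebras of matrices are inner. So there is a Hermitian $H_{UV}\in\mathcal C$ such that $H_N-H_{UV}$ commutes with $\mathcal C$. This difference commutes with $H_{UV}$. It also commutes with all operators on $U$, so it is supported on $VW$.

Conversely, assume item 2. Take $U=\{0\}$, and let $UV$ be the ball of radius $r$. For $A$ at the origin, $H_{VW}$ commutes with $A$ and with $H_{UV}$. Hence $\delta^k(A)$ is the $k$-fold commutator of $A$ with $H_{UV}$, and it is supported in the ball. For each $k$ this holds on all large tori, and so in $\A$.
\end{proof}

\subsection{The arithmetic obstruction}\label{arithmetic}

\begin{proof}[Proof of Theorem \ref{rank}]
(1) Suppose that some $\beta\notin T$ has an irreducible sampler of range $R$. On all large tori its jumps and $G$ generate all matrices. By Proposition \ref{cosets} all differences of eigenvalues then lie in $\Gamma$. So $\rk H_N\le s$ for all large $N$, contrary to the assumption.

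(2) Choose eigenvalues $E_0,\dots,E_{p+1}$ such that the $E_j-E_0$, $j\ge1$, are rationally independent. Let $\psi_j$ be corresponding unit eigenvectors. If the kernel of $M(\theta)$ is one dimensional, it is spanned by a column of the adjugate matrix of $M(\theta)$. There are finitely many columns, and we treat each of them separately.

A column is an operator $\sigma(\theta)$ depending polynomially on $\theta$. Put
\[
a_j(\theta)=\langle\psi_j|\Tr_{\rm ancilla}\sigma(\theta)|\psi_j\rangle,\qquad j=0,\dots,p+1 .
\]
The space of homogeneous polynomials of degree $n$ in $p+2$ variables has dimension of order $n^{p+1}$. Substituting the $a_j$ maps it into a space of polynomials in $\theta$ of dimension $O(n^p)$. So there is a homogeneous polynomial $f\ne0$ with $f(a_0,\dots,a_{p+1})\equiv0$.

If $\beta$ is attained and this column spans the kernel, then $a_j(\theta)=c\,e^{-\beta E_j}$ with $c\neq0$. Hence
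\begin{equation}\label{expzero}
f(e^{-\beta E_0},\dots,e^{-\beta E_{p+1}})=0 .
\end{equation}
Distinct monomials of $f$ give distinct exponents. So the real or the imaginary part of the left side is a non-zero exponential polynomial, and (\ref{expzero}) has finitely many real solutions.

For algebraic data the $E_j$ are algebraic, and the $\psi_j$ and $f$ can be chosen with algebraic coefficients. The Lindemann--Weierstrass theorem says that exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers \cite[Theorem 1.4]{B75}. It excludes (\ref{expzero}) for algebraic $\beta\neq0$.

(3) Let $h_*$ be the sum of the operators exchanging the origin with its neighbours $e_1,\dots,e_D$. On the states with one flipped spin its Hamiltonian has the eigenvalues $\mathrm{const}+2\sum_\mu\cos(2\pi j_\mu/N)$, with $j_\mu\in\Z$. The cosines span the real cyclotomic field, of degree $\phi(N)/2$, where $\phi$ is Euler's function. So the rank is at least $\phi(N)/2-1$, which tends to infinity.

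Given $n$, fix a torus on which $h_*$ has rank at least $n$. On a line $h_*+tv$ the eigenvalues can be labelled so as to be real analytic in $t$ \cite[Section II.6]{K66}. Choose $n+1$ branches whose differences from one of them are rationally independent at $t=0$. Each non-trivial rational relation between these differences then holds for at most countably many $t$.

Thus the Borel set of interactions with rank below $n$ on this torus meets every line through $h_*$ in a countable set. By integration in polar coordinates it has measure zero. Now take the union over $n$.
\end{proof}

\section{Conclusion and remarks}\label{conclusion}

A Hamiltonian whose Gibbs states can be maintained exactly, at all temperatures, by irreducible dissipation of one fixed range cannot transport anything by its own dynamics. When such dissipation exists at all, the Davies generator already provides it. Dropping detailed balance and allowing cancellations between local terms does not enlarge the class of Hamiltonians.

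The criterion is easy to apply to non-integrable models. Take the Ising model in a tilted field, in any dimension:
\[
h=a\sum_\mu Z_0Z_{e_\mu}+bX_0+cZ_0,\qquad ab\neq0 .
\]
Give a letter $Z$ at the site $y$ the height $2y_1$, and a letter $X$ or $Y$ the height $2y_1+1$. The height of a Pauli string is the largest height of its letters. A commutator with a term of $H$ raises it by at most one. Starting from $Z_0$ there is exactly one way to raise it at every step:
\[
Z_0\to Y_0\to X_0Z_{e_1}\to X_0Y_{e_1}\to X_0X_{e_1}Z_{2e_1}\to\cdots
\]
So $\delta^{2n}(Z_0)$ contains a string reaching $ne_1$, with a coefficient of modulus $|4ab|^n$, and $H$ propagates. For each range, irreducible samplers therefore cease to exist below some temperature. Irreducible samplers that are reversible or frustration free exist for no range and no $\beta\neq0$.

Our theorems concern exact stationarity on tori, with a translation invariant generator whose coefficients do not depend on the size. They give no lower bound on the error of approximate samplers. In Theorem \ref{main} irreducibility is meant in the local sense of Definition \ref{defsampler}. Theorems \ref{cold} and \ref{one} do not need it.

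One case is not settled. A propagating Hamiltonian might have an irreducible sampler that is neither reversible nor frustration free at some $\beta\neq0$ in the bounded region left by Theorem \ref{cold} and its counterpart for $-H$. By Theorem \ref{rank}, for a given range this can happen at infinitely many temperatures only if $\rk H_N$ is bounded. We know no propagating Hamiltonian with that property, and no example of an exceptional temperature. Proving that neither exists would extend Theorem \ref{main} to general irreducible samplers at every single $\beta\ne0$.

\end{document}
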